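\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\numcap}{\mathsf{cap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Truthful Generative Models from Random Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Livni-Navon and Reingold (CCC 2023) proved that samples of an unknown function $f^*:\{0,1\}^n\to\{0,1\}$ suffice to learn an efficient generative model that fools an efficiently auditable class of distinguishers and generates only functions with exactly as many ones as $f^*$. Their construction estimates budgets along a binary tree and solves a zero-sum game at each leaf.

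We give a short, self-contained proof that needs neither the tree nor the game. A random affine map cuts the domain into small blocks, each block receives an equal share of the ones, and every share is filled by systematic sampling. The resulting model is a uniform choice among $O(\gamma^{-2})$ explicit functions, where $\gamma$ is the advantage of the auditor.
\end{abstract}

\tableofcontents

\section{Introduction}

An object of exponential size cannot be written down, but it can sometimes be imitated by a small program. Goldreich, Goldwasser and Nussboim~\cite{GGN10} studied such programs for huge random objects. They singled out \emph{truthfulness}: the imitation should really have a prescribed global property, even one that no efficient observer can check. Hu, Livni-Navon and Reingold~\cite{HLR23} brought this requirement to learning, where the target is one unknown object seen through samples. This paper concerns their first main result, in which the object is a binary function and the property is its number of ones.

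\subsection{Overall Goal: An Exact Count from Local Computation}

Let $f^*:\{0,1\}^n\to\{0,1\}$ have $k$ ones, where $k$ is known. From random examples $(x,f^*(x))$ we want to learn a distribution over functions $f$ such that an example of $f$ looks like an example of $f^*$ to every test in a given class. If the count is ignored, boosting solves the problem: it finds a predictor $p$ with values in $[0,1]$, and one sets $f(x)=1$ with probability $p(x)$. The difficulty is that every generated $f$ must have exactly $k$ ones, while each value $f(x)$ must be computable in time $\poly(n)$.

\subsection{Our Results}

We give a new proof of the following theorem, which is Theorem~1.1 (formally, Theorem~3.4) in the arXiv version of~\cite{HLR23}.

\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]
If a class of distinguishers has an efficient auditor, then a model of $f^*$ that fools the class and generates only functions with exactly $k$ ones can be learned and implemented efficiently.
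\end{theorem}

To make the count local, one cuts the domain into small blocks and gives each block a quota of ones. In~\cite{HLR23} the blocks are fixed, so suitable quotas have to be estimated, and these estimates have to add up to $k$ exactly. Our starting point is that \emph{random blocks need no estimates}. By pairwise independence, $f^*$ has density close to $k/2^n$ on most of them, so equal quotas will do.

Two things remain. We must learn a predictor whose sum on each block is the quota, which takes one extra term in the usual boosting update. We must then turn this predictor into binary functions, which we do by listing each point in proportion to its predicted value and selecting equally spaced entries of the list. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & Proof in \cite{HLR23} & This proof\\
\midrule
Quotas & sampled estimates along a tree & a closed formula\\
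Error of the quotas & induction over the levels & one variance bound\\
Rounding in a block & multiplicative weights and bucketing & every $m$-th entry of a list\\
Boosting & cited & proved in a few lines\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs}
\label{tab:compare}
\end{table}

The argument also gives slightly more than the original statement. The model has a seed of $O(\log(1/\gamma))$ bits, so no pseudorandom function is needed to remove a random oracle. The auditor may fail with probability $1/2$. Finally, rounding introduces no error, so an auditor with threshold $\varepsilon$ gives error $\varepsilon$; the proof in~\cite{HLR23}, as written, calls boosting with accuracy $\varepsilon/4$.

\subsection{Related Work}

The framework and the theorem are due to~\cite{HLR23}, which contains the only earlier proof we know. We keep two of its ideas: assigning integer quotas to small blocks, and raising or lowering the predictor on a block until it meets its quota. That paper also treats support access and sparse graphs, which we do not revisit.

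The individual tools are known. Boosting with a squared-distance potential comes from the work on regularity and multiaccuracy~\cite{TTV09,HKRR18,KGZ19}. The variance bound is the one behind two-point sampling~\cite{CG89}. The rounding is Madow's systematic sampling~\cite{Mad49}, which has been combined with online learning of subsets in~\cite{MSS22}. The extra term in our update is the $\ell_1$ case of a device of Cutkosky and Orabona~\cite[Section~4]{CO18}, who handle a constraint by adding a subgradient of the distance to the feasible set. Our contribution is to combine these tools on a random partition with equal quotas. We prove all that we use, except Hoeffding's inequality and the efficient construction of a finite field.

\section{Preliminaries}

We recall the definitions of~\cite{HLR23} for the case at hand. Let $X=\{0,1\}^n$ and $N=2^n$. For real functions $u,v$ on $X$ and $I\subseteq X$, write
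\[
u(I)=\sum_{x\in I}u(x),\qquad \ip{u}{v}=\frac1N\sum_{x\in X}u(x)v(x),\qquad \|u\|^2=\ip{u}{u}.
\]
A \emph{predictor} is a function $X\to[0,1]$, and $\numcap(t)$ is the point of $[0,1]$ nearest to $t$.

\paragraph{Functions and Models.}
\emph{Sample access} to $f:X\to\{0,1\}$ provides pairs $(x,f(x))$ with $x$ uniform. A \emph{model} $M$ is a distribution over such functions, and its \emph{mean} is the predictor $x\mapsto\E_{f\sim M}f(x)$.

\paragraph{Indistinguishability.}
A \emph{distinguisher} $D$ is a possibly randomized test that accepts or rejects one pair $(x,y)$. A model $M$ is \emph{$\varepsilon$-indistinguishable} from $f^*$ for a class $\cD$ if, for each $D\in\cD$, the acceptance probabilities on a sample of $f^*$ and on a sample of $f\sim M$ differ by at most $\varepsilon$. Put
\[
g_D(x)=\Pr[D(x,1)\text{ accepts}]-\Pr[D(x,0)\text{ accepts}],\qquad \cG=\{g_D:D\in\cD\}.
\]
Since $\Pr[D(x,y)\text{ accepts}]=\Pr[D(x,0)\text{ accepts}]+y\,g_D(x)$, a model with mean $q$ is $\varepsilon$-indistinguishable from $f^*$ exactly when
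\begin{equation}\label{eq:goal}
|\ip{f^*-q}{g}|\le\varepsilon\qquad\text{for all }g\in\cG.
\end{equation}

\paragraph{Truthfulness.}
Let $\cB_k$ be the set of binary functions on $X$ with exactly $k$ ones. A model is \emph{truthful} for $\cB_k$ if it is supported on $\cB_k$.

\paragraph{Implementations.}
An \emph{ordinary implementation} of $M$ is a randomized algorithm that, given a seed $r$, outputs a sample of a function $f_r$, where $f_r\sim M$ when the seed is uniform. In a \emph{random-oracle implementation}, $r$ is an oracle. The first kind is a special case of the second, because a seed can be read from the oracle.

\paragraph{Learning.}
An \emph{$(\varepsilon,\delta)$-learner} for $\cB_k$ and $\cD$ has sample access to an arbitrary $f^*\in\cB_k$. It outputs an implementation of a model that, with probability at least $1-\delta$, is $\varepsilon$-indistinguishable from $f^*$ for $\cD$.

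\begin{definition}[Auditor]
An \emph{$(\varepsilon,\gamma,\delta')$-auditor} for $\cG$ has sample access to $f^*$ and oracle access to a predictor $q$, and outputs a circuit for a function $\hat g:X\to[-1,1]$. Whenever some $g\in\cG$ has $|\ip{f^*-q}{g}|\ge\varepsilon$, the output satisfies $\ip{f^*-q}{\hat g}\ge\gamma$ with probability at least $1-\delta'$.
\end{definition}

A run of the auditor that produces no output is treated as producing $\hat g=0$.

\section{Learning Functions with a Prescribed Support Size}

\begin{theorem}\label{thm:main}
Let $0\le k\le N$, let $\varepsilon,\gamma,\delta\in(0,1/2)$, and let $\delta'\le1/2$. Suppose $\cG$ has an $(\varepsilon,\gamma,\delta')$-auditor that runs in time at most $W_1$ and outputs circuits of size at most $W_2$. Then there is an $(\varepsilon,\delta)$-learner for $\cB_k$ and $\cD$ that runs in time $\poly(n,\gamma^{-1},\log\delta^{-1},W_1)$. Its output is always an ordinary implementation of a model that is truthful for $\cB_k$, with circuit size $\poly(n,\gamma^{-1},W_2)$ and seed length $O(\log\gamma^{-1})$.
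\end{theorem}

The statement in~\cite{HLR23} additionally assumes $\gamma\le\varepsilon$ and $\delta'\le c\delta\gamma^2$, and asks only for a random-oracle implementation.

Throughout, $\eta$ is the power of two with $\gamma/16<\eta\le\gamma/8$, and $m=\eta^{-2}$. A \emph{grid predictor} is one whose values are multiples of $1/m$. A \emph{layout} is a partition of $X$ into \emph{blocks} $I$ of size at most $m$, with integer \emph{quotas} $0\le k_I\le|I|$ that sum to $k$. A predictor $q$ is \emph{balanced} if $q(I)=k_I$ for every block. The \emph{imbalance} of the layout is
\[
\Delta=\frac1N\sum_I|f^*(I)-k_I|.
\]

Given a layout and a grid predictor $p$, we \emph{balance} $p$ as follows. On each block $I$, set $\sigma=1$ if $p(I)\le k_I$ and $\sigma=-1$ otherwise. Go through $I$ in lexicographic order, moving each value as far as possible in the direction $\sigma$ without leaving $[0,1]$ and without the block sum passing $k_I$. As $0\le k_I\le|I|$, the result is a balanced grid predictor $q$, and
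\begin{equation}\label{eq:sign}
\sigma(x)\,(q(x)-p(x))=|q(x)-p(x)|\qquad\text{for all }x.
\end{equation}

The proof rests on three lemmas and a routine amplification of the auditor.

\begin{lemma}[Random blocks]\label{lem:layout}
In time $\poly(n,m)$ one can sample a description of a layout such that, for each $f^*\in\cB_k$, we have $\Delta\le2\eta$ with probability at least $1/2$. From the description and a point $x$, the block of $x$ and its quota can be computed in time $\poly(n,m)$.
\end{lemma}

\begin{lemma}[Exact rounding]\label{lem:round}
Every balanced grid predictor $q$ is the average of $m$ functions $f_0,\dots,f_{m-1}\in\cB_k$. Given $r$ and the values of $q$ on a block, the values of $f_r$ on that block can be computed in time $\poly(n,m)$.
\end{lemma}

\begin{lemma}[Progress]\label{lem:progress}
Suppose $\Delta\le2\eta$, and let $q,\sigma$ come from balancing $p$. If $h:X\to[-1,1]$ satisfies $\ip{f^*-q}{h}\ge5\eta$, then $p'=\numcap(p+\eta(h+\sigma))$ satisfies
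\[
\|f^*-p'\|^2\le\|f^*-p\|^2-2/m.
\]
\end{lemma}

\begin{claim}[Reliable audit]\label{claim:audit}
For each $\beta\in(0,1)$ there is a procedure, called an \emph{audit} of a predictor $q$, that uses $\poly(m,\log\beta^{-1})$ runs of the auditor, samples of $f^*$ and queries to $q$. It either passes $q$ or returns one output of the auditor rounded to multiples of $\eta$, denoted $h:X\to[-1,1]$. Except with probability $\beta$, the audit is \emph{correct}: a passed $q$ satisfies~\eqref{eq:goal}, and a returned $h$ satisfies $\ip{f^*-q}{h}\ge5\eta$.
\end{claim}

We derive the theorem from these statements now and prove them afterwards.

\paragraph{Learning algorithm:} Let $S=\lceil\log_2(2/\delta)\rceil$ and $\beta=\delta/(2Sm)$. Sample $S$ independent layouts by Lemma~\ref{lem:layout}. For each layout in turn, set $p=0$ and repeat the following $m$ times.
\begin{enumerate}
\item Balance $p$ to obtain $q$ and $\sigma$, and audit $q$.
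\item If $q$ passes, stop. If the audit returns $h$, replace $p$ by $\numcap(p+\eta(h+\sigma))$.
\end{enumerate}
The update keeps $p$ on the grid, since $\eta(h+\sigma)$ takes values that are multiples of $\eta^2=1/m$.

\paragraph{Implementation:} Apply Lemma~\ref{lem:round} to the last $q$ that was audited. On seed $r\in\{0,\dots,m-1\}$, draw $x$ uniformly and output $(x,f_r(x))$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In every run the final $q$ is a balanced grid predictor. Hence the model is always truthful and has mean $q$. Its seed has $\log_2m$ bits.

Except with probability $2^{-S}+Sm\beta\le\delta$, some layout has $\Delta\le2\eta$ and all audits are correct. Assume both. If no audit passed, the learner would make $m$ updates on that layout. By Lemma~\ref{lem:progress} they would decrease $\|f^*-p\|^2$ by at least $2$, which is impossible for a quantity in $[0,1]$. So the learner stops at a $q$ that passes, and this $q$ satisfies~\eqref{eq:goal}.

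For efficiency, represent $p$ and $q$ by the current layout and the list of at most $m$ functions $h$ returned for it. Balancing, updating and rounding all act on each block separately. To evaluate $q(x)$ or $f_r(x)$, it is therefore enough to find the block of $x$ and replay the updates on that block. This takes at most $m^2$ evaluations of stored circuits and $\poly(n,m)$ further steps, which gives the bound on circuit size. Each stored circuit was written by the auditor in time at most $W_1$, so a query to $q$ costs $\poly(n,m,W_1)$ time. There are at most $Sm$ audits, and the bound on the running time follows.
\end{proof}

\subsection{Step 1: Equal Quotas on Random Blocks}

\begin{proof}[Proof of Lemma~\ref{lem:layout}]
If $N\le m$, use the single block $X$ with quota $k$, so that $\Delta=0$. Otherwise $m$ divides $N$. Identify $X$ both with $\{0,\dots,N-1\}$ and with the field $\mathbb F_{2^n}$; an irreducible polynomial of degree $n$ over $\mathbb F_2$ can be found deterministically in time $\poly(n)$~\cite{Sho90}. Put $\mu=km/N$, and for $0\le j<N/m$ let
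\[
Y_j=\{jm,\dots,jm+m-1\},\qquad k_j=\lfloor(j+1)\mu\rfloor-\lfloor j\mu\rfloor .
\]
Each $k_j$ is $\lfloor\mu\rfloor$ or $\lceil\mu\rceil$, so it lies in $[0,m]$, and the sum of the $k_j$ telescopes to $k$. Draw $a,b\in\mathbb F_{2^n}$ uniformly and independently. The $j$-th block is $aY_j+b$ if $a\ne0$, and $Y_j$ if $a=0$. Its quota is $k_j$. The block of $x$ is found by computing $a^{-1}(x-b)$, or directly if $a=0$.

The points $ay+b$, for $y\in X$, are uniform and pairwise independent. Thus $Z_j=\sum_{y\in Y_j}f^*(ay+b)$ has mean $\mu$ and variance at most $m/4$, and so $\E|Z_j-k_j|\le\sqrt m/2+1$. It follows that $Z=\frac1N\sum_j|Z_j-k_j|$ satisfies
\begin{equation}\label{eq:variance}
\E Z\le\eta/2+\eta^2\le3\eta/4 .
\end{equation}
Since $\Delta=Z$ when $a\ne0$, Markov's inequality gives $\Pr[\Delta>2\eta]\le3/8+1/N\le1/2$.
\end{proof}

\subsection{Step 2: Exact Rounding by Systematic Sampling}

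\begin{proof}[Proof of Lemma~\ref{lem:round}]
For a block $I$, list its points in lexicographic order, writing each point $x$ exactly $mq(x)$ times in a row. The list has length $mk_I$. Set $f_r(x)=1$ if $x$ occupies a position congruent to $r$ modulo $m$, and $f_r(x)=0$ otherwise.

A point occupies at most $m$ consecutive positions, and these have distinct residues. So the $k_I$ positions congruent to $r$ hold distinct points, which gives $f_r(I)=k_I$ and hence $f_r\in\cB_k$. For the same reason, $f_r(x)=1$ for exactly $mq(x)$ of the $m$ values of $r$.
\end{proof}

\subsection{Step 3: Boosting with Quotas}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Write
\[
\ip{f^*-p}{h+\sigma}=\ip{f^*-q}{h}+\ip{f^*-q}{\sigma}+\ip{q-p}{h+\sigma}.
\]
The first term is at least $5\eta$. The second is at least $-\Delta\ge-2\eta$, because $\sigma$ is a constant sign on each block and $q(I)=k_I$. The third is nonnegative by~\eqref{eq:sign} and $|h|\le1$. So the left side is at least $3\eta$. Capping moves no value away from $f^*$, and $|h+\sigma|\le2$. Therefore
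\[
\|f^*-p'\|^2\le\|f^*-p-\eta(h+\sigma)\|^2\le\|f^*-p\|^2-6\eta^2+4\eta^2=\|f^*-p\|^2-2/m.\qedhere
\]
\end{proof}

\subsection{Step 4: Checking the Auditor's Answers}

\begin{proof}[Proof of Claim~\ref{claim:audit}]
Run the auditor $R=\lceil\log_2(2/\beta)\rceil$ times independently. Round each output toward zero to multiples of $\eta$. For each resulting $h$, estimate $\ip{f^*-q}{h}$ from $s=\lceil2m\ln(4R/\beta)\rceil$ fresh samples. Return an $h$ whose estimate is at least $6\eta$ if there is one, and otherwise pass $q$.

By Hoeffding's inequality~\cite{Hoe63}, an average of $s$ independent variables in $[-1,1]$ is more than $\eta$ from its expectation with probability at most $2e^{-s\eta^2/2}$. So all $R$ estimates are within $\eta$ of the truth, except with probability $\beta/2$. In that case any returned $h$ has $\ip{f^*-q}{h}\ge5\eta$. If $q$ violates~\eqref{eq:goal}, then, except with a further probability $2^{-R}\le\beta/2$, some output has $\ip{f^*-q}{\hat g}\ge\gamma\ge8\eta$. Rounding and estimation each lose at most $\eta$, so $q$ does not pass.
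\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Steps 1 and 2 alone recover the rounding lemma on which the original proof is built \cite[Lemma~3.5]{HLR23}. Given a grid predictor $p$, sample a layout, balance $p$, and output a random $f_r$. This function $f$ always lies in $\cB_k$. Balancing changes $p$ by a total of $\sum_I|p(I)-k_I|$, and the calculation leading to~\eqref{eq:variance}, with $p$ in place of $f^*$, bounds the expectation of this sum by $|p(X)-k|+\eta N$. Hence
\[
\sum_x|\E f(x)-p(x)|\le|p(X)-k|+\eta N.
\]
For an arbitrary predictor, first rounding it to the grid adds at most $2\eta^2N$ to this bound.
\end{remark}

\end{document}
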